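# THE EXACT WEAK ORDER OF MARKOV CHAIN APPROXIMATIONS OF LÉVY DRIVEN SDES WITH $k$ JUMPS PER STEP

Claude

*Autonomous unpublished manuscript*

We study Markov chain approximations of Lévy driven stochastic differential equations in which each time step consists of ODE flows and at most $k$ jumps. For every Lévy process with finite moments, in any dimension and of any activity, we construct such a chain of weak order $k$, and we show that this order cannot be exceeded. The construction uses a hierarchy of vector fields extending the Stratonovich correction. If only its first $r$ levels are allowed, the best order guaranteed for Lévy measures with $\int|y|^\alpha\nu(dy)<\infty$ is exactly $\min\{k,(2\lceil r/2\rceil+2)/\alpha-1\}$. For tempered stable and similar measures, order $k$ is reached at the first level.

**1. Introduction.** We consider the computation of $E[f(X_T(x))]$, where

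$$
X_t(x)=x+\int_0^t\tilde V_0(X_{s-}(x))\,ds+\int_0^tV(X_{s-}(x))\,dB_s+\int_0^th(X_{s-}(x))\,dY_s. \tag{1.1}
$$

The state space is $\mathbf R^N$. The coefficients $\tilde V_0$, $V=(V_1,\dots,V_d)$ and $h$ are smooth, with bounded derivatives of all orders $\ge1$. The process $B$ is a $d$-dimensional Brownian motion, and $Y$ is an independent $d$-dimensional Lévy process with triplet $(b,0,\nu)$ and finite moments of all orders. For $0<\alpha\le2$ we write $\nu\in\mathcal N_\alpha$ if $\int|y|^\alpha\nu(dy)<\infty$. Every $\nu$ under consideration belongs to $\mathcal N_2$.

The Euler scheme has weak order one (Protter and Talay [13]), but it requires the increments of $Y$. Tanaka and Kohatsu-Higa [14] developed an operator method for schemes composed of coordinate flows and jumps. Their Theorem 6.5 gives order two, with a number of jumps per step whose mean is in general unbounded as the step shrinks. For $\nu\in\mathcal N_1$, their Theorem 6.6 gives order one with one jump per step, and they indicate how two jumps give order two. Kohatsu-Higa and Ngo [8] extended the one-jump scheme to some subordinated processes.

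Higher orders are known in other settings. Bayer and Teichmann [4] treat finite jump intensity by cubature. Jump-adapted schemes [10, 15, 9] use a Poisson number of jumps, with mean $\Lambda$ say. Among these, Tankov's three-moment scheme [15] has error $o(\Lambda^{-1})$ in general and $\mathcal O(\Lambda^{1-4/\alpha})$ for stable-like $\nu$. Arbitrary powers of $\Lambda^{-1}$ are obtained in [15, 9] for scalar $Y$ with regularly varying $\nu$. The extrapolation methods of [12, 1] reach any order by using signed weights.

This article determines the order attainable with $k$ jumps per step. With enough correction fields available, it is exactly $k$ for every $\nu\ne0$. No finite variation or regularity assumption is made on $\nu$, and the test functions are those of [14], Theorem 4.1. We also find the exact loss when fewer fields are available. In particular, if small jumps may only be replaced by drifts, Brownian motions and other jumps, the best order guaranteed on $\mathcal N_\alpha$ is $\min\{k,4/\alpha-1\}$.

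The scheme keeps the $k-1$ largest jumps of each step and turns the others into flows. The last available jump is spent, at random, either on the $k$th largest jump or on a rescaled sample of those not kept. The probabilities are chosen so that the two leading terms of the loss are restored in the mean.

Several ingredients are borrowed. The passage from local to global errors follows [14]. The use of the theorems of Chow and Tchakaloff is due to Lyons and Victoir [11], and the formula for the mean of a group-valued Lévy process is in Friz and Shekhar [7]. Correction fields of the kind used here appear in Ebrahimi-Fard, Patras and Wiese [6]. Matching an odd moment by a biased sign comes from [15].

Section 2 defines the schemes and states the main theorem. Section 3 sets up the operator expansions, and Section 4 reduces global errors to local ones. Section 5 contains the algebraic tools. The schemes are constructed in Section 6, and their optimality is proved in Section 7.

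**2. Weak approximation problem.** Vector fields are identified with first-order operators. Put $V_0=\tilde V_0-\frac12\sum_i(\partial V_i)V_i$ and $J_yf(x)=f(x+h(x)y)$, and let $y\cdot W$ denote the vector field $h(x)y$. The semigroup $P_tf(x)=E[f(X_t(x))]$ has generator

$$
L=V_0+\frac12\sum_{i=1}^dV_i^2+b\cdot W+\int(J_y-I-1_{|y|\le1}\,y\cdot W)\,\nu(dy).
$$

The formal Taylor series $\sum_\beta y^\beta D_\beta$ of $J_y$ in $y$ is multiplicative in $f$. Its logarithm is therefore a series of derivations, that is, of vector fields:

$$
\sum_\beta y^\beta D_\beta=\exp\Big(\sum_{|\beta|\ge1}y^\beta W_\beta\Big). \tag{2.1}
$$

The fields with $|\beta|=1$ are the columns of $h$. Those with $|\beta|=2$ give the Stratonovich correction for a Gaussian substitute [2] of the small jumps. For example, $W_2=-\frac12hh'$ if $N=d=1$.

DEFINITION 2.1. A *jump* is a map $x\mapsto x+h(x)y$ with $y\in\mathbf R^d$. A *flow of depth $r$* is a map $x\mapsto\exp(Z)x$, with $Z$ in the Lie algebra generated by $V_0,\dots,V_d$ and the $W_\beta$, $|\beta|\le r$.

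A *$(k,r)$-scheme* specifies for each $n$ a random finite list of flows of depth $r$ and at most $k$ jumps. The variable $X_T^{(n)}(x)$ is obtained by applying $n$ independent copies of the list to $x$. The chain is killed if a flow explodes, and may be killed by any further rule. A killed path contributes $0$ to $E[f(X^{(n)}_T(x))]$.

The scheme has *order $\gamma$* if $P_Tf(x)-E[f(X_T^{(n)}(x))]=\mathcal O(n^{-\gamma})$ for every $x$ and every smooth $f$ all of whose derivatives have polynomial growth.

Killing is allowed because the $W_\beta$ may grow faster than linearly. Since $f=1$ is a test function, a scheme of order $\gamma$ is killed with probability $\mathcal O(n^{-\gamma})$.

Let $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $C_p^m$ be the space of $C^m$ functions with finite norm $\|f\|_{C_p^m}=\max_{|\beta|\le m}\sup_x\langle x\rangle^{-p}|\partial^\beta f(x)|$.

THEOREM 2.2. *Let $k,r\ge1$ and $0<\alpha\le2$. Put $\ell=\lceil r/2\rceil$ and*

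$$
\gamma=\min\Big\{k,\ \frac{2\ell+2}{\alpha}-1\Big\}.
$$

(i) *For every $\nu\in\mathcal N_\alpha$ there is a $(k,r)$-scheme such that, for $p\ge2$, $f\in C_p^{2k+2}$ and $n\ge T$,*

$$
|P_Tf(x)-E[f(X_T^{(n)}(x))]|\le C\,n^{-\gamma}\langle x\rangle^{p+2(k+1)^2}\|f\|_{C_p^{2k+2}}. \tag{2.2}
$$

*Each flow is along a single field $V_i$ or $W_\beta$, and the number of flows per step is bounded in terms of $k$ and $d$. The law of the flow times and jump sizes does not depend on the coefficients.*

(ii) *For every $\nu\neq0$ there is a linear equation (1.1) for which no $(k,r)$-scheme has order greater than $k$.*

(iii) *There are $\nu\in\mathcal N_\alpha$ and a linear equation (1.1) for which no $(k,r)$-scheme has order greater than $(2\ell+2)/\alpha-1$.*

Taking $\alpha=2$ gives the following.

COROLLARY 2.3. *For every $\nu\ne0$ and $r\ge2k-1$, the best order that $(k,r)$-schemes attain for all equations (1.1) is exactly $k$.*

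Already with $r=1$, one jump gives order one for every $\nu$, two jumps give order two on $\mathcal N_{4/3}$, and three jumps give order three on $\mathcal N_1$.

**3. Preliminaries.**

3.1. *Notation.* Fix $D=2k+1$, $p\ge2$ and a step $t\in(0,1]$. The constants $C$ and $q$ may change from line to line and do not depend on $t$, $x$ or $f$. We use Dynkin's formula, the Kolmogorov equations, and the standard bounds

$$
\|P_sf\|_{C_p^m}\le C\|f\|_{C^m_p},\qquad P_s\langle\cdot\rangle^p\le(1+Cs)\langle\cdot\rangle^p,\qquad s\le T; \tag{3.1}
$$

see [14], Section A.1.

Introduce letters $\mathbf V_0$ of weight $2$, $\mathbf V_1,\dots,\mathbf V_d$ of weight $1$, and $\mathbf W_\beta$ of weight $|\beta|$. We also use up to $k$ letters of weight $0$. Each of these stands for a specified operator $J_y$ and occurs at most once in any word below. Let $\mathcal A$ be the algebra of noncommutative polynomials in all these letters, modulo words of weight greater than $D$.

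For $\mathbf a=\sum_\omega a_\omega\omega\in\mathcal A$, let $\mathbf a_i$ be its part of weight $i$, and put

$$
\|\mathbf a\|_\delta=\sum_\omega|a_\omega|\,\delta^{-\mathrm{weight}(\omega)},\qquad\|\mathbf a\|=\|\mathbf a\|_1 .
$$

These norms are submultiplicative. The function $\mathbf af$ is defined by replacing each letter by its operator.

The coefficients of $D_\beta$ and all their derivatives are $\mathcal O(\langle x\rangle^{|\beta|})$. By (2.1), the same holds for $W_\beta$. Hence a letter of weight $i\ge1$ maps $C_{p'}^{m+i}$ boundedly into $C_{p'+i}^m$. Define

$$
\mathbf J(y)=\exp\Big(\sum_{|\beta|\ge1}y^\beta\mathbf W_\beta\Big),\qquad
\mathbf\Phi(y)=\exp\Big(\sum_{1\le|\beta|\le r}y^\beta\mathbf W_\beta\Big).
$$

Taylor's formula with integral remainder gives, for $0\le m\le D+1$,

$$
\Big\|J_yg-\sum_{i<m}\mathbf J_i(y)g\Big\|_{C^l_{p'+m}}\le C|y|^m(1+|y|)^{p'+l}\|g\|_{C^{l+m}_{p'}}. \tag{3.2}
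$$

A pair $(c,\mu)$ is *admissible* if $c\in\mathbf R^d$, $|c|\le C/\sqrt t$, and $\mu$ is a measure on $\{0<|y|\le\sqrt t\}$ with $\int|y|^2\mu(dy)\le C$. For $\mathbf F=\mathbf J$ or $\mathbf\Phi$, put

$$
\mathbf L(c,\mu,\mathbf F)=\mathbf V_0+\frac12\sum_{i=1}^d\mathbf V_i^2+c\cdot\mathbf W+\int(\mathbf F(y)-1-y\cdot\mathbf W)\,\mu(dy).
$$

Admissibility implies $\|t\mathbf L(c,\mu,\mathbf F)\|_{\sqrt t}\le C$.

3.2. *Expansions of kernels.* A sub-Markov kernel $A$ has *symbol $\mathbf a$ at scale $\delta$, with constant $K\ge1$*, if $\|\mathbf a\|_\delta\le K$ and

$$
\Big|Ag(x)-\sum_{i<m}\mathbf a_ig(x)\Big|\le K\delta^m\langle x\rangle^{p'+m}\|g\|_{C_{p'}^m} \tag{3.3}
$$

for $0\le m\le D+1$ and $p\le p'\le p+D+1$. This property persists when $\delta$ is increased. In our constructions, each flow is killed if it moves more than distance $1$ from its own starting point.

LEMMA 3.1. (a) *$J_y$ has symbol $\mathbf J(y)$ at scales $\delta\ge|y|$, with constant $C(1+|y|)^q$.*

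(b) *If $\mathbf Z$ is a letter of weight $w\ge1$, the killed flow $\exp(\lambda Z)$ has symbol $e^{\lambda\mathbf Z}$ at scales $\delta\ge|\lambda|^{1/w}$, with constant $C$.*

(c) *Let $(c,\mu)$ be admissible, and let $R_s$ be the semigroup with generator*
$$V_0+\frac12\sum_{i=1}^d V_i^2+c\cdot W+\int(J_y-I-y\cdot W)\,\mu(dy).$$
*For $s\le t$, $R_s$ has symbol $e^{s\mathbf L(c,\mu,\mathbf J)}$ at scale $\sqrt t$, with constant $C$.*

The proof is in the Appendix.

LEMMA 3.2. *Suppose that each of $A^1,\dots,A^m$ either has a symbol $\mathbf a^i$ at scale $\delta$ with constant $K_i$, as in Lemma 3.1, or is a jump $J_y$ represented by a letter $\mathbf a^i$ of weight $0$. In the latter case put $K_i=(1+|y|)^q$. Then*

$$
|A^1\cdots A^mf(x)-(\mathbf a^1\cdots\mathbf a^m)f(x)|\le\prod_i(CK_i)\ \delta^{D+1}\langle x\rangle^{p+D+1}\|f\|_{C_p^{D+1}}.
$$

PROOF. Put $\mathbf b^i=\mathbf a^i\cdots\mathbf a^m$ and $\mathbf b^{m+1}=1$. The difference equals
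$$\sum_iA^1\cdots A^{i-1}(A^i\mathbf b^{i+1}f-\mathbf b^if).$$
The bracket vanishes if $\mathbf a^i$ is a letter of weight $0$. Otherwise, note that $\mathbf b_j^{i+1}f$ has norm at most $\delta^j\prod_{l>i}(CK_l)\|f\|_{C_p^{D+1}}$ in $C_{p+j}^{D+1-j}$. Apply (3.3) of order $D+1-j$ to this function and sum over $j$. The kernels on the left are controlled by positivity and (3.3) of order $0$. □

LEMMA 3.3. *Let $\mathbf j$ be a letter of weight $0$ representing $J_y$, and let $S$ be the substitution of $\mathbf J(y)$ for $\mathbf j$. For $\delta\ge|y|$,*

$$
|\mathbf af(x)-(S\mathbf a)f(x)|\le C\prod_i(1+|y_i|)^q\,\|\mathbf a\|_\delta\,\delta^{D+1}\langle x\rangle^{p+D+1}\|f\|_{C_p^{D+1}},
$$

*where the $y_i$ are the jump sizes represented by letters of weight $0$.*

PROOF. Consider a word $\omega'\mathbf j\omega''$, where $\omega'$ and $\omega''$ have weights $i'$ and $i''$. Apply (3.2) to $g=\omega''f$ with $l=i'$ and $m=D+1-i'-i''$, and then apply $\omega'$. Summing over words gives the bound. □

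**4. Weak rate of convergence.** The following variant of [14], Theorem 4.1, needs no separate moment assumption on the scheme.

THEOREM 4.1. *Let $1\le\gamma\le k$. Suppose that the sub-Markov kernels $Q_t$ satisfy, for every $p\ge2$,*

$$
|(P_t-Q_t)f(x)|\le C_p\,t^{\gamma+1}\langle x\rangle^{p+D+1}\|f\|_{C_p^{D+1}}. \tag{4.1}
$$

*Then the chain with kernel $\hat Q_t=1_{\{t\langle x\rangle^{D+1}\le1\}}Q_t$, $t=T/n$, satisfies (2.2).*

PROOF. Put $\varphi(x)=\langle x\rangle^{p+2(k+1)^2}$. On the set $\{t\langle x\rangle^{D+1}\le1\}$, (3.1), (4.1) and $\gamma\ge1$ give $Q_t\varphi\le(1+Ct)\varphi$. Hence $\hat Q_t^j\varphi\le e^{CT}\varphi$ for $j\le n$.

Off that set we have $\langle x\rangle^p\le t^{k+1}\varphi(x)$. Therefore $|(P_t-\hat Q_t)f|\le Ct^{\gamma+1}\varphi\|f\|_{C_p^{D+1}}$ everywhere. The conclusion follows from (3.1) and

$$
P_T-\hat Q_t^n=\sum_{j=0}^{n-1}\hat Q_t^j(P_t-\hat Q_t)P_{T-(j+1)t}.\qquad\square
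$$

**5. Algebraic approximations by coordinate flows.** Let $G\subset\mathcal A$ be the group of exponentials of the Lie algebra generated by $\mathbf V_0,\dots,\mathbf V_d$ and the $\mathbf W_\beta$, $|\beta|\le r$. It is a closed algebraic subset of a finite-dimensional space. Put $|\mathbf g|=\max_{1\le i\le D}\|\mathbf g_i\|^{1/i}$. Then

$$
|\mathbf\Phi(y)^{\pm1}|\le C|y|,\qquad|\mathbf g^1\cdots\mathbf g^m|\le m\max_i|\mathbf g^i|. \tag{5.1}
$$

LEMMA 5.1 (Chow). *There is a fixed sequence of generators $\mathbf Z_1,\dots,\mathbf Z_M$ such that every $\mathbf g\in G$ equals $e^{\lambda_1\mathbf Z_1}\cdots e^{\lambda_M\mathbf Z_M}$, where the $\lambda_i$ are Borel functions of $\mathbf g$ and $|\lambda_i|\le C|\mathbf g|^{\mathrm{weight}(\mathbf Z_i)}$.*

PROOF. Multiplying each letter of weight $w$ by $\lambda^w$, $\lambda>0$, is an automorphism that multiplies $|\mathbf g|$ by $\lambda$. We may thus assume $|\mathbf g|=1$.

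Suppose $\mathbf g_i=0$ for $0<i<j$. Then $\mathbf g_j=(\log\mathbf g)_j$ is a linear combination of iterated brackets of generators, of total weight $j$. Given such a bracket $\mathbf B$ of $\mathbf U_1,\dots,\mathbf U_m$, the corresponding group commutator of $e^{\lambda\mathbf U_1},e^{\mathbf U_2},\dots,e^{\mathbf U_m}$ equals $1+\lambda\mathbf B$ up to words of weight greater than $j$. Multiplying $\mathbf g$ by the inverses of these commutators removes $\mathbf g_j$ and keeps all coefficients bounded. Do this for $j=1,\dots,D$. □

To *run* $\mathbf g$ means to apply these $M$ killed flows in order. By Lemma 3.1(b), they have symbols at scale $C|\mathbf g|$, and the product of these symbols is $\mathbf g$.

LEMMA 5.2. *Let $(c,\mu)$ be admissible and $\mathbf M=\mathbf L(c,\mu,\mathbf\Phi)$. For $s\le t$ there is a $G$-valued random variable $\mathbf g(s)$, with a bounded number of values and with law Borel in $s$, such that*

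$$
E[\mathbf g(s)]=e^{s\mathbf M},\qquad E[|\mathbf g(s)|^{D+1}]\le Ct^{(D+1)/2}.
$$

PROOF. Dilating by $t^{-1/2}$ and rescaling time reduces the claim to $t=1$. Let $\tilde{\mathsf N}$ be a compensated Poisson measure with intensity $ds\,\mu(dy)$, independent of $B$. Solve the linear equation

$$
d\mathbf\Gamma(s)=\mathbf\Gamma(s-)\Big(\mathbf M\,ds+\sum_{i=1}^d\mathbf V_i\,dB_s^i+\int(\mathbf\Phi(y)-1)\,\tilde{\mathsf N}(ds,dy)\Big),\qquad\mathbf\Gamma(0)=1.
$$

Its moments are bounded for $s\le1$, and $E[\mathbf\Gamma(s)]=e^{s\mathbf M}$.

If $\mu$ is finite, $\mathbf\Gamma$ solves between jumps a Stratonovich equation along left-invariant fields of $G$, and at a jump it is multiplied by $\mathbf\Phi(y)\in G$. So it stays in $G$. The same holds for general $\mu$, by $L^2$ approximation and because $G$ is closed.

By Tchakaloff's theorem [3], the mean of an integrable random vector in $\mathbf R^m$ is a convex combination of at most $m+1$ of its values. Apply this to $(\mathbf\Gamma(s),|\mathbf\Gamma(s)|^{D+1})$. The conditions on the resulting atoms and weights are semialgebraic, so these can be chosen as a semialgebraic function of $e^{s\mathbf M}$ ([5], Chapter 6). □

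**6. Schemes with $k$ jumps per step.**

6.1. *General Lévy measures.* Replacing $\ell$ by $\ell\wedge k$ does not change $\gamma$, and a flow of smaller depth is also a flow of depth $r$. We may therefore assume
$$\ell\le k,\qquad r=2\ell-1.$$
Note that $\gamma\ge1$. Put

$$
\varepsilon=t^{1/\alpha}\le\sqrt t,\qquad\kappa(y)=1\wedge(|y|/\varepsilon)^{2\ell}.
$$

Since $\kappa(y)\le(|y|/\varepsilon)^\alpha$, we have $t\int\kappa\,d\nu\le C$. By the Cauchy–Schwarz inequality, $\int|y|\kappa\,d\nu\le C/\sqrt t$. Hence Lemma 5.2 applies to

$$
\mathbf M=\mathbf L\Big(b-\int_{|y|\le1}y\,\kappa\,d\nu,\ (1-\kappa)\nu,\ \mathbf\Phi\Big).
$$

Draw a Poisson configuration on $[0,t]\times\mathbf R^d$ with intensity $ds\,\kappa(y)\nu(dy)$. A point is *large* if its mark satisfies $|y|>\varepsilon$. Rank the large points by decreasing $|y|$, breaking ties by time.

- The first $k-1$ large points, or all of them if there are fewer, are *leading*.
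- The $k$th large point, if it exists, is the *pivot*.
- All other points, large or not, are *minor*.

Let $u$ and $v$ be the values of $|y|$ at the $k$th and $(k+1)$th large points. Each is set to $\varepsilon$ if the point does not exist. Put

$$
\theta=(v/u)^{2\ell}\in(0,1].
$$

If there is no pivot, then $\theta=1$. Every minor point satisfies

$$
|y|^{2\ell}/\kappa(y)=(|y|\vee\varepsilon)^{2\ell}\le v^{2\ell}. \tag{6.1}
$$

One step of the scheme is defined as follows.

1. The times of the points cut $[0,t]$ into intervals. To an interval of length $s$, assign an independent copy of $\mathbf g(s)$. To each leading point assign the jump $J_y$, and to each minor point the element $\mathbf\Phi(y)$.
2. *Case I, with probability $1-\theta$.* Assign $J_y$ to the pivot.
3. *Case II, with probability $\theta$.* Assign $\mathbf\Phi(y)$ to the pivot, if there is one. If the number $m$ of nonleading points is positive, choose one of them uniformly, and let $y$ be its mark. Put $w=m$ if it is the pivot, and $w=m/(\theta\kappa(y))$ otherwise. Draw a sign $\xi=\pm1$ with mean $w^{-1/(2\ell)}$, and set
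$$z=\xi\,w^{1/(2\ell)}y.$$
Replace the assignment of the chosen point by the jump $J_z$ followed by $\mathbf\Phi(z)^{-1}\mathbf\Phi(y)$.
4. Read the assignments in time order, and multiply consecutive elements of $G$ into blocks. Perform the jumps and run the blocks in this order.

The step has at most $k$ jumps and at most $(k+1)M$ flows. Let $Q_t$ be its kernel. By Theorem 4.1, the next result proves Theorem 2.2(i).

THEOREM 6.1. *The kernel $Q_t$ satisfies (4.1).*

PROOF. Let $\Xi=C\prod_iC(1+|y_i|)^q$, where the product is over all points. This factor absorbs powers of the number of points and of $1+u$. In this proof, $O(\rho)$ denotes either an element of $\mathcal A$ of norm at most $\Xi\rho$, or a function bounded by $\Xi\rho\langle x\rangle^{p+D+1}\|f\|_{C_p^{D+1}}$. An element of the first kind, applied to $f$, gives a function of the second kind. Put $\delta_0=v\vee\sqrt t$ and $\delta_1=u\vee\sqrt t$.

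Let $\mathbf H(y)=(\mathbf J(y)-\mathbf\Phi(y))/\kappa(y)$. The elements $\mathbf J(y)$ and $\mathbf\Phi(y)$ agree in weights below $2\ell$. So (6.1) gives, for minor points,

$$
\|\mathbf H(y)\|\le C(|y|\vee\varepsilon)^{2\ell}(1+|y|)^D,\qquad
\|\mathbf H(y)\|_{\delta_1}\le C(v/\delta_1)^{2\ell}\le C\theta. \tag{6.2}
$$

Define a polynomial $\mathbf T(\eta)$ as the time-ordered product of the following factors: $e^{s\mathbf M}$ for an interval of length $s$, a letter of weight $0$ for each leading point and for the pivot, and $\mathbf\Phi(y)+\eta\mathbf H(y)$ for each minor point. By (6.2),

$$
\mathbf T(1)=\mathbf T(0)+\mathbf T'(0)+O(v^{4\ell}),\qquad
\|\mathbf T(0)+\theta^{-1}\mathbf T'(0)\|_{\delta_1}\le\Xi. \tag{6.3}
$$

*Step 1: the exact semigroup.* Condition on the large points. They determine $u$, $v$, the leading points and the pivot, and they cut $[0,t]$ into intervals. On such an interval, of length $s$, average the factors of $\mathbf T(1)$ over the remaining Poisson points. The Dyson expansion shows that the result is $e^{s\mathbf L^\varepsilon}$, where

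$$
\begin{aligned}
\mathbf L^\varepsilon&=\mathbf M+\int_{|y|\le\varepsilon}(\mathbf\Phi(y)+\mathbf H(y)-1)\kappa(y)\,\nu(dy)\\
&=\mathbf L\Big(b-\int_{\varepsilon<|y|\le1}y\,d\nu,\ 1_{|y|\le\varepsilon}\nu,\ \mathbf J\Big).
\end{aligned}
$$

The last pair is admissible. Let $R_s$ be its semigroup. Conditioning (1.1) on the jumps larger than $\varepsilon$ represents $P_t$ as $E[R_{s_0}J_{y_1}R_{s_1}J_{y_2}\cdots]$, with one jump for each large point. Apply Lemmas 3.1 and 3.2, expanding only the minor jumps, which have size at most $v$. We obtain

$$
P_tf=E\big[\mathbf T(1)f+O(\delta_0^{D+1})\big]. \tag{6.4}
$$

*Step 2: Case I.* Now condition on all the points. Let $Q^{\rm I}$ and $Q^{\rm II}$ be the conditional kernels in the two cases. In Case I, (5.1) and Lemma 5.2 show that each block $\mathbf g$ satisfies $E[|\mathbf g|^{D+1}]\le\Xi\delta_0^{D+1}$. Apply Lemma 3.2 for fixed values of the blocks, and then average over the independent variables $\mathbf g(s)$. This gives

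$$
Q^{\rm I}f=\mathbf T(0)f+O(\delta_0^{D+1}). \tag{6.5}
$$

*Step 3: Case II.* By (6.1), $|z|\le m^{1/(2\ell)}u$ whichever point is chosen. Argue as in Step 2, now expanding $J_z$ by Lemma 3.1(a). Then $Q^{\rm II}f=\mathbf Uf+O(\delta_1^{D+1})$, where $\mathbf U$ is the mean of the product of the symbols.

To compute $\mathbf U$, put $\mathbf K(y)=\mathbf J(y)\mathbf\Phi(y)^{-1}$. The chosen point contributes the factor $\mathbf K(z)\mathbf\Phi(y)$. The part $\mathbf K_i(y)$ is homogeneous of degree $i$ in $y$, and it vanishes for $0<i<2\ell$. The law of $\xi$ gives
$$E_\xi[\mathbf K_i(z)]=w\mathbf K_i(y),\qquad i=2\ell,\ 2\ell+1.$$
For larger $i$ we have $w|y|^i\le|z|^i$, since $w\ge1$. Therefore

$$
E_\xi[\mathbf K(z)]\mathbf\Phi(y)=\mathbf\Phi(y)+w(\mathbf J(y)-\mathbf\Phi(y))+O(u^{2\ell+2}).
$$

Let $\mathbf U^0$ be the product in which all nonleading points carry $\mathbf\Phi(y)$. The uniform choice cancels the factor $m$ in $w$. Up to $O(u^{2\ell+2})$, the element $\mathbf U$ is thus the sum of:

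- $\mathbf U^0$;
- $\mathbf U^0$ with the pivot's factor replaced by $\mathbf J-\mathbf\Phi$, if there is a pivot;
- for each minor point, $\mathbf U^0$ with that point's factor replaced by $\theta^{-1}\mathbf H$.

Let $S$ substitute $\mathbf J(y)$ for the pivot's letter, with $S$ the identity if there is no pivot. The first two items add up to $S\mathbf T(0)$. The third differs from $\theta^{-1}S\mathbf T'(0)$ only in that the pivot carries $\mathbf\Phi$ instead of $\mathbf J$. That difference is $O(\theta^{-1}v^{2\ell}u^{2\ell})=O(u^{4\ell})$. Since $4\ell\ge2\ell+2$,

$$
\mathbf U=S\big(\mathbf T(0)+\theta^{-1}\mathbf T'(0)\big)+O(u^{2\ell+2}).
$$

Lemma 3.3 and (6.3) allow us to remove $S$:

$$
Q^{\rm II}f=\big(\mathbf T(0)+\theta^{-1}\mathbf T'(0)\big)f+O(u^{2\ell+2}+\delta_1^{D+1}). \tag{6.6}
$$

*Step 4: conclusion.* Combine (6.5) and (6.6) with weights $1-\theta$ and $\theta$. The main terms add up to $(\mathbf T(0)+\mathbf T'(0))f$. Moreover, $\theta u^{2\ell+2}=u^2v^{2\ell}$ and $D+1=2k+2\ge2\ell+2$. So (6.3) and (6.4) yield

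$$
|(P_t-Q_t)f(x)|\le E\big[\Xi\,(t^{k+1}+u^2v^{2\ell})\big]\,\langle x\rangle^{p+D+1}\|f\|_{C_p^{D+1}}. \tag{6.7}
$$

We have $\varepsilon\le v\le u$, $\alpha\le2\ell$, $\alpha(\gamma+1)\le2\ell+2$ and $\gamma\le k$. Hence

$$
\begin{aligned}
u^2v^{2\ell}&\le(1+u)^{2\ell+2}\,u^{\alpha\gamma}v^\alpha\\
&\le(1+u)^{2\ell+2}\,t^{\gamma+1}(u/\varepsilon)^{\alpha k}(v/\varepsilon)^\alpha\\
&\le(1+u)^{2\ell+2}\,t^{\gamma+1}\prod_i\big(1\vee(|y_i|/\varepsilon)\big)^\alpha .
\end{aligned}
$$

The last inequality holds because $u>\varepsilon$ forces $k$ points of size at least $u$, and $v>\varepsilon$ forces a further point of size $v$. By the exponential formula for Poisson processes,

$$
E\Big[\prod_iC(1+|y_i|)^q\big(1\vee(|y_i|/\varepsilon)\big)^\alpha\Big]
\le\exp\Big(Ct\varepsilon^{-\alpha}\int(1+|y|)^q|y|^\alpha\,\nu(dy)\Big).
$$

This is bounded, since $\varepsilon^\alpha=t$. Thus the expectation in (6.7) is at most $Ct^{\gamma+1}$. □

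6.2. *Example: stable-like Lévy measures.* The fields $W_\beta$ with $|\beta|\ge2$ are unnecessary when $\nu$ has mass at all small scales, in the following sense.

ASSUMPTION $(\mathcal S)$. On the unit ball, $\nu$ is the image of $\sigma(d\omega)\nu_\omega(d\rho)$ under $(\omega,\rho)\mapsto\rho\omega$, where $\sigma$ is a finite measure on the unit sphere and $\nu_\omega$ is a kernel on $(0,1]$. For some $\alpha\in(0,2)$, $\rho_0\in(0,1)$ and $c_1,c_2>0$,
$$c_1\rho^{-\alpha}\le\nu_\omega((\rho,1])\le c_2\rho^{-\alpha}\qquad\text{for all }\omega\text{ and all }\rho\le\rho_0.$$

This covers the tempered stable measures of [14], Section 6.5, over the whole range $0<\alpha<2$.

THEOREM 6.2. *Under $(\mathcal S)$ there is a $(k,1)$-scheme satisfying (2.2) with $\gamma=k$ for all large $n$.*

PROOF. We first match moments, as in [15, 9], while also centering the jumps. Choose $\alpha'\in(\alpha\vee1,2)$ with $\alpha/2+2/\alpha'>2$. Put $\varepsilon=\sqrt t$ and $\eta=t^{1/\alpha'}=o(\varepsilon)$. Uniformly in $\omega$,
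$$a_\omega:=\eta^{-1}\int_{(\eta,1]}\rho\,d\nu_\omega=o(\eta^{-\alpha'}).$$
Put $m_1=0$ and $m_j=\int_{(0,\eta]}\rho^j\,d\nu_\omega-a_\omega(-\eta)^j$ for $2\le j\le D$. Then $|m_j|\le C\eta^{j-\alpha'}=o(\varepsilon^{j-\alpha})$, by the choice of $\alpha'$.

Fix $K$ with $c_1K^\alpha\ge2c_2$, and let $I=(\varepsilon K^{-4k-1},\varepsilon]$. For small $t$, each of the $2k+1$ separated intervals $(\varepsilon K^{-2j-1},\varepsilon K^{-2j}]$, $0\le j\le2k$, has $\nu_\omega$-mass at least $c_2\varepsilon^{-\alpha}$. By Lagrange interpolation, every polynomial $\psi$ of degree at most $2k$ satisfies
$$\int_I\psi(\rho/\varepsilon)^2(\rho/\varepsilon)\,d\nu_\omega\ge C^{-1}\varepsilon^{-\alpha}\sup_{[0,1]}\psi^2 .$$
Hence the system $\int_I\rho^j\psi_\omega(\rho/\varepsilon)\,d\nu_\omega=m_j$, $1\le j\le D$, has a solution of degree at most $2k$ with $\sup_{[0,1]}|\psi_\omega|=o(1)$.

Define $\bar\nu$ by leaving $\nu$ unchanged outside the unit ball and replacing $\nu_\omega$ by
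$$\big(1+1_I(\rho)\psi_\omega(\rho/\varepsilon)\big)1_{\rho>\eta}\,\nu_\omega(d\rho)+a_\omega\delta_{-\eta}(d\rho).$$
For small $t$, this is a positive measure with
$$\lambda:=t\bar\nu(\mathbf R^d)\le1,\qquad\int_{|y|\le1}y\,d\bar\nu=0.$$
Moreover, $\nu-\bar\nu$ is supported in $\{|y|\le\sqrt t\}$, and its moments of degrees $2,\dots,D$ vanish.

Consequently $L=A+\mathcal J+\mathcal E$, where
$$A=V_0+\frac12\sum_{i=1}^d V_i^2+b\cdot W,\qquad\mathcal J=\int(J_y-I)\,d\bar\nu,\qquad\mathcal E=\int(J_y-I-y\cdot W)\,d(\nu-\bar\nu).$$
By (3.2) and the centering, $\mathcal J:C_{p'}^{m+2}\to C_{p'+2}^m$ is bounded uniformly in $t$. By (3.2) and the moment conditions, $\mathcal E:C_{p'}^m\to C^0_{p'+m}$ has norm at most $Ct^{m/2-1}$ for $2\le m\le D+1$.

Let $R_s$ be the semigroup of $A$, and put
$$U_j=\int_{0<s_1<\dots<s_j<t}R_{s_1}\mathcal JR_{s_2-s_1}\cdots\mathcal JR_{t-s_j}\,ds,\qquad U_0=R_t.$$
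Iterate the identity $P_s=R_s+\int_0^sP_{s'}(\mathcal J+\mathcal E)R_{s-s'}\,ds'$ in the terms not containing $\mathcal E$. A term with $j\le k$ factors $\mathcal J$ to the right of $\mathcal E$ has size $t^{j+1}t^{k-j}$. The term with $k+1$ factors $\mathcal J$ has size $t^{k+1}$. Thus $\sum_{j\le k}U_j$ satisfies the estimate (4.1) with $\gamma=k$.

It remains to realize this sum. Let $S$ have the law
$$P(S=j)=\frac{\lambda^j}{j!}\sum_{i=0}^{k-j}\frac{(-\lambda)^i}{i!}\in\Big[0,\frac{\lambda^j}{j!}\Big],\qquad0\le j\le k.$$
Its generating function is $\sum_{j\le k}\lambda^j(z-1)^j/j!$, so $E\binom Sj=\lambda^j/j!$ for $j\le k$. Make $S$ independent jumps with law $t\bar\nu/\lambda$ at independent uniform times, and use $R$ in between. Each averaged jump operator equals $I+(t/\lambda)\mathcal J$. Expanding the product shows that the resulting kernel is exactly $\sum_{j\le k}U_j$.

Finally, replace each $R_s$ by running $\mathbf g(s)$ from Lemma 5.2, with $(c,\mu)=(b,0)$ and $r=1$. Apply Lemma 3.2 to both kernels, giving all jumps weight $0$. Their mean symbols coincide. Since $t\int(1+|y|)^q\,d\bar\nu\le C$, the replacement preserves (4.1) with $\gamma=k$. Theorem 4.1 completes the proof. □

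**7. Optimality.** Both lower bounds use the same coefficients. Put $a=2\ell+2$, so that $a$ is even and $a-1>r$. Identify a state with a polynomial $x(\zeta)=\sum_{j=0}^{(k+1)a}x_j\zeta^j$, higher powers being discarded. Consider

$$
dX_s=\zeta X_{s-}\,dY_s^1,\qquad X_0=1. \tag{7.1}
$$

Define polynomials $\pi_j(x)$ by $\log(1+x_1\zeta+x_2\zeta^2+\cdots)=\sum_j(-1)^{j-1}\pi_j(x)\zeta^j/j$.

A jump $J_y$ multiplies $x$ by $1+y_1\zeta$, so it adds $y_1^j$ to $\pi_j$. The only nonzero fields in (2.1) are $x\mapsto(-1)^{j-1}\zeta^jx/j$, with $\beta=(j,0,\dots,0)$. They commute, and flows of depth $r$ leave $\pi_j$ unchanged for $j>r$. Together with the Doléans-Dade formula, this gives

$$
\pi_j(X_T)=\sum_{s\le T}(\Delta Y^1_s)^j,\qquad\pi_j(X_T^{(n)})=\sum_iz_i^j,\qquad j>r. \tag{7.2}
$$

Here the $z_i$ are the first coordinates of the jumps of the scheme, and the second identity holds on paths that are not killed.

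7.1. *The bound $k$.* If $\nu\ne0$, we may relabel coordinates so that $\nu(y_1\ne0)>0$. The next result then implies Theorem 2.2(ii).

THEOREM 7.1. *There are $k+3$ test functions such that, for every $(k,r)$-scheme for (7.1), the largest of their errors is at least $cn^{-k}$ for all large $n$, with $c>0$.*

PROOF. By Newton's identities, the $j$th elementary symmetric function of the numbers $z_i^a\ge0$ is a polynomial $e_j$ in $\pi_a,\pi_{2a},\dots,\pi_{ja}$. Let $\psi$ be smooth with bounded derivatives, and let $\psi(s)=e^{-s}$ for $s\ge0$. The test functions are $1$ and
$$f_j=\psi(\pi_a)e_j,\qquad0\le j\le k+1.$$
Let $\epsilon_n$ be the largest of their errors. On the states in (7.2), $0\le f_j\le e^{-\pi_a}\pi_a^j/j!\le1$. The flows are linear and do not explode. We may therefore remove the killing, after which the errors are at most $2\epsilon_n$.

Work with power series in $\tau$ modulo $\tau^{k+2}$. By the exponential formula,
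$$\sum_j\tau^jE[f_j(X_T)]=e^{T(A_0+A_1\tau)},$$
where $A_0=\int(e^{-y_1^a}-1)\,d\nu$ and $A_1=\int y_1^ae^{-y_1^a}\,d\nu>0$. For the scheme, the same series equals $g(\tau)^n$, where
$$g(\tau)=E\Big[\prod e^{-z_i^a}(1+\tau z_i^a)\Big]$$
and the product is over the jumps of one step. Thus $g(0)>0$, and $g$ has degree at most $k$.

If $\epsilon_n$ is below a small fixed constant, taking logarithms gives $n\log g=T(A_0+A_1\tau)+\mathcal O(\epsilon_n)$. With $t=T/n$, it follows that $g=e^{t(A_0+A_1\tau)}+\mathcal O(\epsilon_n/n)$. The coefficient of $\tau^{k+1}$ now reads
$$0=e^{tA_0}\frac{(tA_1)^{k+1}}{(k+1)!}+\mathcal O(\epsilon_n/n).$$
Hence $\epsilon_n\ge cn^{-k}$. □

7.2. *The bound $(2\ell+2)/\alpha-1$.* Theorem 2.2(iii) follows from a statement that requires no independence between steps.

THEOREM 7.2. *For each $\alpha\in(0,2]$ there is $\nu\in\mathcal N_\alpha$ with the following property. Let $X^{(n)}_T$ be obtained from flows of depth $r$ and jumps, chosen in any way, with the expected total number of jumps at most $kn$. Then $X_T^{(n)}$ does not approximate (7.1) with any order greater than $a/\alpha-1$.*

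PROOF. Let $\nu$ have mass $\lambda_i=i^{-2}\rho_i^{-\alpha}$ at $(\rho_i,0,\dots,0)$ for $i\ge1$, and put $\Lambda_i=\lambda_1+\dots+\lambda_i$. Starting from $\rho_0=1$, choose $0<\rho_i<\rho_{i-1}$ so small that
$$\Lambda_{i-1}+\log(i/\rho_{i-1})\le i^{-1}\log(1/\rho_i).$$
Then $\nu\in\mathcal N_\alpha$, and each of $i$, $\rho_{i-1}$ and $e^{-T\Lambda_{i-1}}$ is $\rho_i^{o(1)}$.

Since $a$ is even, the polynomial $H_i(z)=a\rho_iz^{a-1}-(a-1)z^a$ has global maximum $H_i(\rho_i)=\rho_i^a$. It is nonnegative on $[0,\rho_i]$. Take a smooth $\chi$ supported in $(-1,1)^2$, with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^2$. Put

$$
F_i(s)=\chi(s/\rho_{i-1}^a)\,\big(a\rho_is_1-(a-1)s_2\big),\qquad f_i=F_i(\pi_{a-1},\pi_a).
$$

For each $m$, $\|F_i\|_{C^m}\le\rho_i^{-o(1)}$. By (7.2), the second factor of $f_i$ is the sum of $H_i$ over the jumps. Therefore

$$
E[f_i(X_T^{(n)})]\le kn\rho_i^a. \tag{7.3}
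$$

If $Y$ has a jump larger than $\rho_i$ in $[0,T]$, then $\pi_a(X_T)\ge\rho_{i-1}^a$ and $f_i(X_T)=0$. The complementary event has probability $e^{-T\Lambda_{i-1}}$, and on it $f_i(X_T)\ge0$.

Condition on this event. Then $0\le\pi_a\le\pi_{a-1}$, and the mean of $\pi_{a-1}$ is
$$T\sum_{j\ge i}\lambda_j\rho_j^{a-1}\le C\rho_i=o(\rho_{i-1}^a).$$
For large $i$, with conditional probability at least $\frac12$, the cutoff equals $1$ and there are at least $T\lambda_i/2$ jumps of size $\rho_i$. Hence

$$
E[f_i(X_T)]\ge K_i\rho_i^a,\qquad K_i=\tfrac14T\lambda_ie^{-T\Lambda_{i-1}}=\rho_i^{-\alpha+o(1)}.
$$

Take $n_i=\lfloor K_i/(2k)\rfloor$. By (7.3), the error for $f_i$ at $n=n_i$ is at least $\frac12K_i\rho_i^a=n_i^{1-a/\alpha+o(1)}$.

Suppose the approximation has order $\gamma'$. Apply the Banach–Steinhaus theorem in the Fréchet space of smooth functions $F$ supported in $[-1,1]^2$. It gives $m$ and $C$ such that the error for $F(\pi_{a-1},\pi_a)$ is at most $Cn^{-\gamma'}\|F\|_{C^m}$ for all $F$ and $n$. Choosing $F=F_i$ and $n=n_i$ yields $\gamma'\le a/\alpha-1$. □

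REMARK 7.3. For (7.1), exact simulation of a Gaussian substitute for the small jumps changes only $\pi_1$ and $\pi_2$. Both lower bounds, with $\ell=1$, therefore cover such moves. In particular, the arbitrary orders of the compound Poisson schemes in [15, 9] do not extend to all Lévy measures.

*Final comment*: Corollary 2.3 and Theorem 6.2 give the exact order for each measure they cover. At small depth, Theorem 2.2 gives the exact worst case over $\mathcal N_\alpha$; we have not determined the best order for each individual irregular measure. The variables of Lemma 5.2 depend on finitely many moments of $\mu$, but they come from an existence theorem, and we have not tried to minimize the number of flows.

## APPENDIX

PROOF OF LEMMA 3.1. The bounds on $\|\mathbf a\|_\delta$ are immediate, and (a) follows from (3.2). In the rest of the proof, let $\|g\|_{C^m_{p'}}=1$.

(b) The case $m=0$ holds because a surviving path moves by at most $1$. Let $m\ge1$, and fix a small $c_0>0$.

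If $\delta\langle x\rangle\ge c_0$, every term on the left of (3.3) is separately at most $C(\delta\langle x\rangle)^m\langle x\rangle^{p'}$.

Otherwise $|\lambda Z|\le C(\delta\langle x\rangle)^w<1$ on the unit ball around $x$, so the flow is not killed. Put $j=\lceil m/w\rceil\le m$. The Taylor expansion of $g(\exp(\lambda Z)x)$ in $\lambda$, up to degree $j-1$, has remainder at most $C(\delta\langle x\rangle)^{wj}\langle x\rangle^{p'}$. Since $wj\ge m$, (3.3) follows.

(c) Put $\delta=\sqrt t$ and $\mathbf L=\mathbf L(c,\mu,\mathbf J)$. Let $\bar X$ be the process and $\bar L$ its generator. For $s\le t$, the Burkholder and Gronwall inequalities give
$$E[\langle\bar X_s\rangle^{p'}]\le C\langle x\rangle^{p'},\qquad E[|\bar X_s-x|^2]\le Ct\langle x\rangle^2.$$
These prove (3.3) for $m=0,1$ and every $p'\ge2$.

For $m\ge2$ we use induction, simultaneously for all $p'$. We have $\|\mathbf L_i\|\le C\delta^{i-2}$, and (3.2) gives
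$$\Big|\bar Lg(x)-\sum_{1\le i<m}\mathbf L_ig(x)\Big|\le C\delta^{m-2}\langle x\rangle^{p'+m}.$$
Insert this into $R_sg=g+\int_0^sR_{s'}\bar Lg\,ds'$. Expand $R_{s'}\mathbf L_ig$ to order $m-i$ by the induction hypothesis, using $\mathbf L_ig\in C^{m-i}_{p'+i}$. Every remainder is at most $C\delta^{m-2}\langle x\rangle^{p'+m}$, and the time integral contributes a factor at most $\delta^2$. The main terms are those of weight below $m$ in $1+\int_0^se^{s'\mathbf L}\mathbf L\,ds'=e^{s\mathbf L}$. □
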